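\documentclass[11pt]{amsart}
\usepackage[a4paper,top=4cm,bottom=3cm,left=3cm,right=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{esint}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prp}[thm]{Proposition}
\numberwithin{equation}{section}

\title[Spacetime mean curvature flow in hyperboloidal initial data sets]{A short proof of convergence for the volume preserving spacetime mean curvature flow in asymptotically hyperboloidal initial data sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
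Tenan recently proved that, in an initial data set asymptotic to the anti-de Sitter-Schwarzschild hyperboloid of positive mass, the volume preserving spacetime mean curvature flow deforms each large leaf of the Neves-Tian foliation into a surface of constant spacetime mean curvature (STCMC). We give a short proof, in which long time existence and convergence both follow from one inequality comparing the flow with a constant coefficient equation on the round sphere. Under the same hypotheses, we improve the bound on the distance of the evolving surfaces from a coordinate sphere from $O(\sigma^{-1})$ to $O(\sigma^{-2})$, where $\sigma$ is the area radius. We also recover the STCMC foliation and its center of mass.
\end{abstract}

\maketitle

\section{Introduction}
An isolated system in General Relativity can be given a center of mass by foliating the end of an initial data set $(M,\overline g,\overline K)$ with canonical spheres. Huisken-Yau \cite{huiskenyau} did this in asymptotically Schwarzschildean manifolds with spheres of constant mean curvature (CMC), which they obtained as limits of the volume preserving mean curvature flow. A short elliptic construction under general asymptotics is due to Eichmair-Koerber \cite{eichmairkoerber}. For metrics asymptotic to anti-de Sitter-Schwarzschild, a CMC foliation was constructed with the flow by Rigger \cite{rigger}, and with elliptic methods by Neves-Tian \cite{nevestian}, who also studied its uniqueness.

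The CMC condition ignores $\overline K$. Cederbaum-Sakovich \cite{cederbaumsakovich} therefore foliated asymptotically Euclidean initial data sets by surfaces on which the \textit{spacetime mean curvature}
\begin{equation*}
\cH=\sqrt{H^2-P^2},\qquad P=\textup{tr}_g\overline K,
\end{equation*}
is constant (STCMC surfaces). Here $g$ is the induced metric and $H$ is the mean curvature with respect to the outer normal $\nu$. Lightcones are treated by Kr\"oncke-Wolff in \cite{kronckewolff}, \cite{kronckewolff2}. Tenan \cite{vpstmcf} recovered the foliation of Cederbaum-Sakovich by means of the \textit{volume preserving spacetime mean curvature flow}
\begin{equation}\label{flow}
\frac{\partial F}{\partial t}=-(\cH-\hbar)\nu,
\end{equation}
where $\hbar(t)$ is the average of $\cH$ over $\Sigma_t=F_t(\Sigma)$. He then proved in \cite[Thm. 1.1]{tenan} that, in an asymptotically hyperboloidal initial data set, this flow carries the large leaves of Neves-Tian to STCMC surfaces. The purpose of this paper is to give a simpler proof of that theorem, in the following slightly sharper form.

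\begin{thm}\label{mainthm}
Let $(M,\overline g,\overline K)$ be asymptotically hyperboloidal with mass $m>0$, in the sense of Definition \textup{\ref{dfnAH}}. Let $\Sigma$ be a leaf of the Neves-Tian foliation or, more generally, a CMC radial graph satisfying \eqref{NT}, and suppose that $\sigma:=\sqrt{|\Sigma|/4\pi}$ is large. Then the flow \eqref{flow} with $\Sigma_0=\Sigma$ has a unique smooth solution, defined for all $t\geq0$. If $\{r=\hat r\}$ is the coordinate sphere enclosing the same volume as $\Sigma$, then each $\Sigma_t$ is a radial graph with
\begin{equation*}
\|r-\hat r\|_{C^{2,\alpha}(\Sp)}\leq C\sigma^{-2},
\end{equation*}
where $C$ is independent of $\sigma$ and $t$. As $t\to\infty$, $\Sigma_t$ converges smoothly and exponentially fast to a STCMC surface.
\end{thm}

The only earlier proof that we know is the one in \cite{tenan}. It shows that a class of round surfaces is preserved, by combining evolution inequalities for several Sobolev norms of the speed, a bootstrap based on Simons' identity, uniformization and the Kazdan-Warner identity, and a spectral estimate on each $\Sigma_t$. Our proof of Theorem \ref{mainthm} uses none of these, and it needs no short time existence or continuation theorem. Its only analytic input is linear Schauder theory.

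We write the surfaces as graphs $r=\hat r+w$. In a rescaled time, the flow becomes $\partial_\tau w+Lw=-R(w)$, where $L$ is diagonal in spherical harmonics and $R$ is quadratic up to a small error. The lowest eigenvalue of $L$ is approximately $3m/\sigma$. Hence
\begin{equation*}
\|R(u)-R(w)\|_{L^2}\leq\tfrac12\|L(u-w)\|_{L^2}
\end{equation*}
on a $C^2$-ball of radius $\delta/\sigma$, with $\delta$ small. This inequality makes the Picard iteration a contraction on time intervals of any length, and it forces the solution to converge. The estimate of Neves-Tian just fails to place $\Sigma$ in the ball, since it gives $w=O(\sigma^{-1})$ with a constant that need not be small. We gain the missing factor by parity: the lowest eigenfunctions of $L$ are odd, while the quadratic part of $R$ sends odd functions to even ones.

The tools have well-known sources. Escher-Simonett \cite{eschersimonett} and, for fully nonlinear speeds, Hartley \cite{hartley} studied volume preserving flows near a Euclidean sphere by linearizing the graph equation and using center manifolds. In our problem the spectral gap closes as $\sigma\to\infty$, so the size of the basin of attraction has to be quantified. The operator $\Delta+2-3m/\sinh\hat r$ is central in \cite{nevestian}, and splitting off the first harmonics and exploiting parity are familiar from perturbative constructions such as Ye's \cite{ye}. The inequality above is a nearness condition in the sense of Campanato \cite{campanato}. Contracting in a weak norm on a ball of a strong norm is a standard device, see Kato \cite{kato}, and our treatment of the volume is an instance of constraint stabilization, see Baumgarte \cite{baumgarte}.

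The proof of Theorem \ref{mainthm} ends in Section \ref{secproof}. The detailed version of the result, \cite[Thm. 4.18]{tenan}, also records integral bounds for the speed. We do not need them, but we derive them afterwards in Section \ref{secspeed}. In Section \ref{seccenter} we recover the following consequence, also due to Tenan. We do not revisit his discussion of the stability of the leaves.

\begin{cor}\label{maincor}
Let $\Sigma^\sigma_{\textup{st}}$ be the limit of the flow starting from the Neves-Tian leaf of area radius $\sigma$. For $\sigma$ large, these surfaces foliate a neighborhood of infinity, and their hyperbolic barycenters lie within distance $C\sigma^{-2}$ of the origin of $\mathbb H^3$.
\end{cor}

\section{Preliminaries and notations}
\subsection{Main definitions}
Let $g_0$ be the metric of the unit sphere $\Sp\subset\R^3$. The \textit{model} is the initial data set whose metric and second fundamental form both equal
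\begin{equation*}
\overline g_m=dr^2+\phi(r)^2g_0,\qquad \phi(r)^2=\sinh^2r+\frac{m}{3\sinh r}.
\end{equation*}
Quantities computed in the model carry the subscript $m$. In particular, $P_m=2$.

\begin{dfn}\label{dfnAH}
A smooth initial data set $(M,\overline g,\overline K)$ is \textup{asymptotically hyperboloidal} with mass $m$ if the complement of a compact set is identified with $(r_*,\infty)\times\Sp$, and there
\begin{equation}\label{decay}
\sum_{k=0}^2\left|\overline\nabla^k(\overline g-\overline g_m)\right|+\sum_{k=0}^1\left|\overline\nabla^k(\overline K-\overline g)\right|\leq\overline c\,e^{-5r}.
\end{equation}
\end{dfn}
These are the hypotheses of \cite[Def. 2.1, 2.2]{tenan}, written covariantly as in \cite{nevestian}, with the norm and connection of $\overline g_m$. The same bounds on Cartesian components and their partial derivatives imply \eqref{decay}.

The symbols $D$, $\Delta$, $d\mu_0$, the average $\fint$, the $L^2$ product $\langle\cdot,\cdot\rangle$ and the $L^p$ norms $\|\cdot\|_p$ refer to $(\Sp,g_0)$. We write $jw=(w,Dw,D^2w)$ and $\|w\|_{C^2}=\|jw\|_\infty$. For functions of $(x,\tau)\in\Sp\times[0,T]$, we denote by $|\cdot|_\alpha$ the norm of the parabolic H\"older space $C^{\alpha,\alpha/2}$, and set
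\begin{equation*}
|w|_{2,\alpha}:=|jw|_\alpha+|\partial_\tau w|_\alpha.
\end{equation*}
For functions of $x$ alone, these are the usual H\"older norms.

\subsection{The initial surfaces}
The leaves constructed in \cite[Sect. 7, 8]{nevestian} are CMC radial graphs over $\Sp$ which satisfy
\begin{equation}\label{NT}
\|r-\hat r_0\|_{C^{2,\alpha}(\Sp)}\leq Be^{-\hat r_0}
\end{equation}
for some radius $\hat r_0>1$, with $\alpha\in(0,1)$ and $B>0$ independent of the leaf. This estimate is part of the description of the initial surfaces in \cite[Sect. 2.3]{tenan}, and the proof of Theorem \ref{mainthm} uses nothing else about them.

From now on $m>0$. We fix a large radius $\hat r$ and set
\begin{equation*}
\eps:=2e^{-\hat r}.
\end{equation*}
Constants $C$, and those implicit in $O(\cdot)$, depend only on $m$, $\overline c$, $\alpha$ and $B$. We always assume that $\eps$ is small in terms of these numbers and $r_*$.

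\subsection{Spacetime curvature of radial graphs}
Let $\Sigma(w):=\{r=\hat r+w(x)\}$. Write the volume form of $\overline g$ as $\phi(\hat r)^2\,\omega(x,r-\hat r)\,dr\,d\mu_0$, and set $\chi:=|dr-dw|_{\overline g}$. On $\Sigma(w)$ we then have
\begin{equation}\label{areaform}
\overline g(\partial_r,\nu)=\chi^{-1},\qquad d\mu=\phi(\hat r)^2\,\omega\chi\,d\mu_0.
\end{equation}
The signed volume between $\{r=\hat r\}$ and $\Sigma(w)$ is $4\pi\phi(\hat r)^2V(w)$, where
\begin{equation*}
V(w):=\fint\int_0^{w(x)}\omega(x,s)\,ds\,d\mu_0.
\end{equation*}

We regard $H$, $P$, $\chi$ and $\omega$ as functions of $x$ and of $\xi=jw(x)$, for $|\xi|\leq\delta_0$, using a fixed finite atlas of $\Sp$. Only $H$ involves $D^2w$. A function $f(x,\xi)$ is called \textit{regular} if it and each of its derivatives are bounded independently of $\eps$. It is called an \textit{error term} if
\begin{equation}\label{errorterm}
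|f|+|\partial_\xi f|\leq C\eps^3,\qquad|\partial_xf|\leq C\eps^2.
\end{equation}

\begin{lem}\label{lemexpansion}
There exist $\delta_0\in(0,1)$, independent of $\eps$, and numbers
\begin{equation*}
\kappa=\eps+O(\eps^2),\qquad\gamma=3m\eps+O(\eps^2),
\end{equation*}
such that $G:=\cH/\kappa$ is well defined and at least $1$ for $|\xi|\leq\delta_0$, and the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $G_m$, $\chi_m$ and $\omega_m$ are regular. At $w=0$ we have $\chi_m=\omega_m=1$, the function $G_m$ equals a constant $G_m(0)$, and its linearization is $-\Delta-2+\gamma$.
\item $G-G_m$, $\chi-\chi_m$, $\omega-\omega_m$ and $\eps^{-2}(P-2)$ are error terms.
\end{enumerate}
\end{lem}
\begin{proof}
In the model, with $\phi$ evaluated at $\hat r+w$, the graph has metric $g_m=\phi^2g_0+dw^2$, and $\omega_m=\phi^2/\phi(\hat r)^2$, $\chi_m^2=1+\phi^{-2}|Dw|^2$. Its second fundamental form and mean curvature are
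\begin{align}
A_m&=\frac1{\chi_m}\left(\frac{\phi'}{\phi}\left(g_m+dw^2\right)-D^2w\right),\label{Am}\\
H_m&=\frac1{\chi_m}\left(\frac{2\phi'}{\phi}-\frac{\Delta w}{\phi^2}\right)+\frac1{\chi_m^3}\left(\frac{\phi'|Dw|^2}{\phi^3}+\frac{D^2w(Dw,Dw)}{\phi^4}\right).\label{Hm}
\end{align}
Set $z:=2e^{-r}=\eps e^{-w}$. Since $\sinh r=z^{-1}-z/4$, the functions
\begin{equation*}
\phi^{-2}=z^2+O(z^4),\qquad 2\phi'/\phi=2+z^2-mz^3+O(z^4)
\end{equation*}
are analytic in $z$ near $0$. Thus $\chi_m$ and $\omega_m$ are regular. In \eqref{Hm} the terms $\pm z^2|Dw|^2$ cancel, and we find
\begin{equation*}
H_m=2+\eps^2e^{-2w}(1-\Delta w)+\eps^3S,
\end{equation*}
with $S$ regular. For $\delta_0$ small, $\eps^{-2}\cH_m^2=\eps^{-2}(H_m^2-4)$ is therefore regular and at least $3$, so its square root is regular too. By \eqref{Hm}, the linearization of $\cH_m$ at $w=0$ is $\kappa(-\Delta-2+\gamma)$, where
\begin{equation*}
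\kappa:=\frac{H_m}{\cH_m\phi^2}\bigg|_{w=0},\qquad\gamma:=2+\phi^2\left(\frac{2\phi'}{\phi}\right)'\bigg|_{r=\hat r}.
\end{equation*}
Since $\partial_r=-z\partial_z$, these numbers have the stated expansions. This proves (i).

For (ii), use the coordinates $y^0=r-\hat r$ and $y^i=x^i/\eps$, where $x^i$ are coordinates on $\Sp$. For $|y^0|\leq1$, the components of $\overline g_m$ and of its inverse are bounded uniformly in $\eps$, as is each of their derivatives. By \eqref{decay}, the components of $\overline g-\overline g_m$ are then $O(\eps^5)$ in $C^2$, and those of $\overline K-\overline g_m$ are $O(\eps^5)$ in $C^1$. Now $\omega/\omega_m=(\det\overline g/\det\overline g_m)^{1/2}$, while $H$, $P$, $\chi$ and the components of $A$ are universal smooth functions of $\overline g$, $\partial_y\overline g$, $\overline K$ and
\begin{equation*}
(\partial_yw,\partial_y^2w)=(\eps\,\partial_xw,\eps^2\partial_x^2w).
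\end{equation*}
As functions of $(y,\partial_yw,\partial_y^2w)$, all these quantities thus differ from their model values by $O(\eps^5)$ in $C^1$. Returning to the variables $(x,\xi)$ costs a factor $\eps^{-1}$ in the $x$-derivative only. Hence each difference is $\eps^2$ times an error term. It follows that $\eps^{-2}(\cH^2-\cH_m^2)$ is an error term, and so is $G-G_m$, because $\eps^{-2}\cH_m^2\geq3$.
\end{proof}

\section{Round graphs}
\subsection{The linear part and the remainder}
By \eqref{areaform}, the average of $G$ over $\Sigma(w)$ is $\overline G=\fint\theta G$, where $\theta:=\omega\chi/\fint\omega\chi$. We define
\begin{equation*}
\cF(w):=\chi(G-\overline G)+V(w),\qquad Lv:=(-\Delta-2+\gamma)\left(v-\fint v\right)+\fint v,
\end{equation*}
and $R:=\cF-L$. The term $V(w)$ will vanish along the flow. We include it to make $L$ positive on constants.

The operator $L$ has eigenvalue $1$ on constants and $\ell(\ell+1)-2+\gamma$ on spherical harmonics of degree $\ell\geq1$. Its lowest eigenvalue is $\gamma\geq m\eps>0$; this is where the sign of the mass enters. Since $\|jv\|_2\leq C(\|\Delta v\|_2+\|v\|_2)$, we obtain
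\begin{gather}
\gamma\|v\|_2^2\leq\langle v,Lv\rangle\leq\gamma^{-1}\|Lv\|_2^2,\label{gap}\\
\|jv\|_2\leq C\left(\|Lv\|_2+\|v\|_2\right)\leq C\eps^{-1}\|Lv\|_2.\label{W22}
\end{gather}

\begin{lem}\label{lemR}
Suppose that $\|u\|_{C^2},\|w\|_{C^2}\leq\rho\leq\delta_0$. Then
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\|R(w)\|_\infty\leq C(\rho^2+\eps^3)$, and $|R(w)|_\alpha\leq C(\rho^2+\eps^2)$ if also $|w|_{2,\alpha}\leq\rho$;
\item $|R(u)-R(w)|\leq C(\rho+\eps^3)\left(|j(u-w)|+\|j(u-w)\|_2\right)$ at every point;
\item if $u$ is odd, then $|R(u)(x)-R(u)(-x)|\leq C(\rho^3+\eps^3)$.
\end{enumerate}
In \textup{(i)}, $w$ may depend on $\tau\in[0,T]$, and $C$ is independent of $T$.
\end{lem}
\begin{proof}
Write $q:=G-G_m(0)=(-\Delta-2+\gamma)w+N$. Since $G-\overline G=q-\fint\theta q$, we have
\begin{equation}\label{Rformula}
R(w)=N-\fint N+\fint\int_0^w(\omega-1)\,ds-\fint(\theta-1)q+(\chi-1)\left(q-\fint\theta q\right).
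\end{equation}
By Lemma \ref{lemexpansion}, up to error terms, $N$ and $\int_0^w(\omega-1)\,ds$ are regular functions vanishing to second order at $\xi=0$. Likewise, up to error terms, $q$, $\chi-1$ and $b:=\omega\chi-1$ are regular functions vanishing at $\xi=0$, and $\theta-1=(b-\fint b)/\fint\omega\chi$. So every term of \eqref{Rformula} is either a second order Taylor remainder or a product of two first order ones, up to error terms. Taylor's formula, the product rule and \eqref{errorterm} now give (i) and (ii).

Formula \eqref{Rformula} also shows that $R=R_m+O(\eps^3)$, where $R_m$ is a smooth map from a ball of $C^2(\Sp)$ to $C^0(\Sp)$ which vanishes to second order at $0$ and has uniformly bounded third derivative. Hence $R_m(u)-R_m(-u)=O(\rho^3)$. The antipodal map is an isometry of the model, so $R_m(u)(-x)=R_m(-u)(x)$ when $u$ is odd. This gives (iii).
\end{proof}

Combining (ii) with \eqref{W22}, we obtain the inequality on which the proof rests.

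\begin{cor}\label{corkey}
There exists $\delta>0$, independent of $\eps$, such that
\begin{equation}\label{key}
\|R(u)-R(w)\|_2\leq\tfrac12\|L(u-w)\|_2
\end{equation}
for all $u,w$ in $\cU:=\{w\in C^2(\Sp):\|w\|_{C^2}<\delta\eps\}$. In particular, $\cF$ is injective on $\cU$.
\end{cor}

\subsection{Improved roundness of CMC graphs}
We next show that the initial surfaces lie well inside $\cU$.

\begin{lem}\label{lemCMC}
Suppose that $\Sigma(w_0)$ is CMC, $V(w_0)=0$ and $|w_0|_{2,\alpha}\leq2B\eps$. Then
\begin{equation}\label{initialspeed}
\|\cF(w_0)\|_\infty\leq C\eps^3,\qquad\|D(\cF(w_0))\|_\infty\leq C\eps^2,
\end{equation}
and $|w_0|_{2,\alpha}\leq C\eps^2$.
\end{lem}
\begin{proof}
In the identity $G^2=\kappa^{-2}(H^2-4)-\kappa^{-2}(P^2-4)$, the first term is constant and the second is an error term which does not involve $D^2w_0$. Since $G\geq1$, we get $|G-\overline G|\leq C\eps^3$ and $|DG|\leq C\eps^2$. As $\chi$ is bounded in $C^1(\Sp)$, \eqref{initialspeed} follows.

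By Lemma \ref{lemR}(i), the function $Lw_0=\cF(w_0)-R(w_0)$ therefore satisfies $|Lw_0|_\alpha\leq C\eps^2$. Let $u$ be the $L^2$ projection of $w_0$ onto the spherical harmonics of degree one. This projection commutes with $L$, and all the other eigenvalues of $L$ are at least $1$. The Schauder estimate for $\Delta$ then gives
\begin{equation*}
|w_0-u|_{2,\alpha}\leq C\eps^2.
\end{equation*}
By Lemma \ref{lemR}(ii) with $\rho=C\eps$, we have $R(w_0)=R(u)+O(\eps^3)$, and so $Lw_0=-R(u)+O(\eps^3)$. Since $u$ is odd, only the odd part of $R(u)$ contributes to $\langle R(u),u\rangle$, and Lemma \ref{lemR}(iii) yields
\begin{equation*}
\gamma\|u\|_2^2=\langle Lw_0,u\rangle\leq C\eps^3\|u\|_2.
\end{equation*}
Thus $\|u\|_2\leq C\eps^2$. As $u$ lies in a fixed three-dimensional space, also $|u|_{2,\alpha}\leq C\eps^2$.
\end{proof}

\section{The flow}
Set $\tau:=\kappa t$. By \eqref{areaform}, a family of graphs solves \eqref{flow}, up to tangential diffeomorphisms, if and only if
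\begin{equation}\label{graphflow}
\partial_\tau w=-\chi(G-\overline G).
\end{equation}
For initial data with $V(w_0)=0$, this is equivalent to $\partial_\tau w=-\cF(w)$, that is, to
\begin{equation}\label{modflow}
\partial_\tau w+Lw=-R(w).
\end{equation}
Indeed, $\frac{d}{d\tau}V(w)=\fint\omega\,\partial_\tau w$ and $\fint\omega\chi(G-\overline G)=0$. Hence $V'=0$ along \eqref{graphflow} and $V'=-V\fint\omega$ along \eqref{modflow}. In both cases $V$ remains zero.

\subsection{The linear equation}
We recall the classical Schauder theorem for the heat equation, see for example \cite[Ch. 8, 9]{krylov}. Given $T\geq1$, $u_0\in C^{2,\alpha}(\Sp)$ and $h\in C^{\alpha,\alpha/2}(\Sp\times[0,T])$, the problem $\partial_\tau u-\Delta u=h$, $u(0)=u_0$ has a unique solution, and
\begin{equation}\label{schauder}
|u|_{2,\alpha}\leq C\left(|u_0|_{2,\alpha}+|h|_\alpha+\|u\|_\infty\right).
\end{equation}
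The estimate is local in time, so $C$ does not depend on $T$.

\begin{lem}\label{lemlinear}
Let $T\geq1$, $u_0\in C^{2,\alpha}(\Sp)$ and $f\in C^{\alpha,\alpha/2}(\Sp\times[0,T])$. The problem $\partial_\tau u+Lu=f$, $u(0)=u_0$ has a unique solution, and
\begin{equation}\label{strong}
|u|_{2,\alpha}\leq C\left(|u_0|_{2,\alpha}+|f|_\alpha+\eps^{-1}\|f\|_\infty\right),
\end{equation}
with $C$ independent of $T$. Moreover, any classical solution of $\partial_\tau u+Lu=f$ satisfies
\begin{equation}\label{weak}
\frac{d}{d\tau}\langle u,Lu\rangle+\|Lu\|_2^2\leq\|f\|_2^2.
\end{equation}
\end{lem}
\begin{proof}
The problem splits into an ordinary differential equation for $\fint u$ and a heat equation for $e^{(\gamma-2)\tau}(u-\fint u)$, so it is uniquely solvable. By \eqref{gap} and Duhamel's formula,
\begin{equation*}
\sup_\tau\|u\|_2\leq\|u_0\|_2+\gamma^{-1}\sup_\tau\|f\|_2.
\end{equation*}
Apply \eqref{schauder} with $h=f-(L+\Delta)u$, for which $|h|_\alpha\leq|f|_\alpha+C|u|_\alpha$. The interpolation inequality $|u|_\alpha\leq\eta|u|_{2,\alpha}+C_\eta\sup_\tau\|u\|_2$, with $\eta$ small, then gives \eqref{strong}. Finally, $L$ is symmetric, so $\frac{d}{d\tau}\langle u,Lu\rangle=2\langle f-Lu,Lu\rangle\leq\|f\|_2^2-\|Lu\|_2^2$.
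\end{proof}

\subsection{Proof of Theorem \ref{mainthm}}\label{secproof}
We first treat all sufficiently round initial graphs, whether or not they are CMC.

\begin{prp}\label{prpflow}
There exists $\delta_1>0$, independent of $\eps$, with the following property. Let $w_0$ be smooth, with $V(w_0)=0$ and $|w_0|_{2,\alpha}\leq\delta_1\eps$. Then the flow \eqref{flow} starting from $\Sigma(w_0)$ has a unique smooth solution, defined for all times. It consists of graphs $\Sigma(w(\tau))$ with
\begin{equation*}
|w|_{2,\alpha}\leq C\left(|w_0|_{2,\alpha}+\eps^2\right).
\end{equation*}
As $\tau\to\infty$, $w(\tau)$ converges exponentially fast in every $C^k$ to the unique zero $w_\infty$ of $\cF$ in $\cU$. The surface $\Sigma(w_\infty)$ is STCMC, and $V(w_\infty)=0$.
\end{prp}
\begin{proof}
\textbf{Existence.} Fix $T\geq1$. For $w$ on $\Sp\times[0,T]$ with $|w|_{2,\alpha}\leq\rho\leq\delta_0$, let $\Phi(w)$ be the solution $u$ of
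\begin{equation*}
\partial_\tau u+Lu=-R(w),\qquad u(0)=w_0.
\end{equation*}
By \eqref{strong} and Lemma \ref{lemR}(i), there is $C_1$, independent of $T$ and $\eps$, such that
\begin{equation*}
|\Phi(w)|_{2,\alpha}\leq C_1\left(|w_0|_{2,\alpha}+\eps^2+\eps^{-1}\rho^2\right).
\end{equation*}
Take $\rho:=2C_1(|w_0|_{2,\alpha}+\eps^2)$. For $\delta_1$ and $\eps$ small, we have $\rho/\eps<\min\{\delta,1/(2C_1)\}$. Then $\Phi$ maps the ball $X:=\{|w|_{2,\alpha}\leq\rho\}$ into itself, and the elements of $X$ lie in $\cU$ at each time. We give $X$ the distance
\begin{equation*}
d(u,w):=\left(\int_0^T\|L(u-w)\|_2^2\,d\tau\right)^{\frac12}.
\end{equation*}
By the Arzel\`a-Ascoli theorem, $(X,d)$ is compact, hence complete. The difference $\Phi(u)-\Phi(w)$ vanishes at $\tau=0$. Integrating \eqref{weak} for it and using \eqref{key}, we get
\begin{equation*}
d(\Phi(u),\Phi(w))\leq\tfrac12d(u,w).
\end{equation*}
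So $\Phi$ has a unique fixed point in $X$. The fixed points for different $T$ agree by uniqueness, and they define a solution $w$ of \eqref{modflow}, hence of \eqref{graphflow}, on $[0,\infty)$, with $|w|_{2,\alpha}\leq\rho$.

\smallskip
\noindent\textbf{Uniqueness and convergence.} Let $v$ be the difference of two solutions of \eqref{modflow} lying in $\cU$. By \eqref{weak}, \eqref{key} and \eqref{gap},
\begin{equation}\label{expdecay}
\frac{d}{d\tau}\langle v,Lv\rangle\leq-\frac34\|Lv\|_2^2\leq-\frac{3\gamma}4\langle v,Lv\rangle.
\end{equation}
A smooth solution of \eqref{flow} which agrees with ours at some time is a graph in the open set $\cU$ for a while longer, and by \eqref{expdecay} it continues to agree with ours. This proves uniqueness. Taking instead $v(\tau)=w(\tau+s)-w(\tau)$, we find
\begin{equation*}
\gamma\|w(\tau+s)-w(\tau)\|_2^2\leq C\rho^2e^{-3\gamma\tau/4}\qquad\text{for all }s,\tau\geq0.
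\end{equation*}
Thus $w(\tau)$ converges exponentially fast in $L^2$ to some $w_\infty$. By the $C^{2,\alpha}$ bound, it also converges in $C^2$, and $w_\infty\in\cU$. Then $\partial_\tau w\to-\cF(w_\infty)$, which must vanish because $w$ is bounded. By Corollary \ref{corkey}, $\cF$ has no other zero in $\cU$. Since $V(w_\infty)=\lim V(w(\tau))=0$, we have $G=\overline G$ on $\Sigma(w_\infty)$, that is, $\cH$ is constant.

\smallskip
\noindent\textbf{Smoothness.} Here constants may depend on $\eps$, on $w_0$ and on higher derivatives of the data. Regard $\overline G$ as a given H\"older function of $\tau$. Then \eqref{graphflow} is a local equation, smooth in $(x,jw)$, and it is uniformly parabolic by Lemma \ref{lemexpansion}. Taking difference quotients in $x$ and applying the linear Schauder estimates on time intervals of fixed length, we bound $|D^kw|_{2,\alpha}$ on $[0,\infty)$ by induction on $k$. Smoothness in $\tau$ then follows from the equation, and interpolation with the $L^2$ decay gives exponential convergence in every $C^k$. The immersions $F_t$ are obtained by integrating a tangential vector field proportional to $\partial_\tau w$, so they converge as well.
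\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{mainthm}}]
The radius $\hat r$ lies between the minimum and the maximum of $r$ on $\Sigma$, so $|\hat r-\hat r_0|\leq Be^{-\hat r_0}$ by \eqref{NT}. Hence $\Sigma=\Sigma(w_0)$, with $V(w_0)=0$ and $|w_0|_{2,\alpha}\leq2B\eps$. By \eqref{areaform}, $\sigma$ is comparable to $\eps^{-1}$. Lemma \ref{lemCMC} gives $|w_0|_{2,\alpha}\leq C\eps^2$, which is less than $\delta_1\eps$ for $\sigma$ large. The theorem now follows from Proposition \ref{prpflow}.
\end{proof}

\subsection{Integral estimates for the speed}\label{secspeed}
Together with Theorem \ref{mainthm} for $\alpha=\frac12$, the next statement contains all the bounds in \cite[Thm. 4.18]{tenan}.

\begin{prp}
The solution in Theorem \textup{\ref{mainthm}} satisfies, for all $t\geq0$,
\begin{gather*}
\left|\sqrt{|\Sigma_t|/4\pi}-\sinh\hat r\right|\leq C\sigma^{-1},\qquad\|\mathring A\|_{L^\infty(\Sigma_t)}\leq C\sigma^{-4},\\
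\|\cH-\hbar\|_{L^2(\Sigma_t)}+\|\nabla\cH\|_{L^2(\Sigma_t)}\leq C\sigma^{-3},\\
\|\cH-\hbar\|_{L^4(\Sigma_t)}+\sigma\|\nabla\cH\|_{L^4(\Sigma_t)}\leq C\sigma^{-\frac52}.
\end{gather*}
\end{prp}
\begin{proof}
Since $\|w\|_{C^2}\leq C\eps^2$, the first line follows from \eqref{areaform}, \eqref{Am} and the estimate $|A-A_m|\leq C\eps^5$ in the proof of Lemma \ref{lemexpansion}.

Let $v:=\partial_\tau w=-\cF(w)$. By Lemma \ref{lemR}(ii), it satisfies
\begin{equation*}
\partial_\tau v+Lv=f,\qquad|f|\leq C\eps^2\left(|jv|+\|jv\|_2\right).
\end{equation*}
In particular, \eqref{expdecay} holds for $v$. By \eqref{gap}, \eqref{W22} and Young's inequality, we also have $\frac{d}{d\tau}\|v\|_2^2\leq-\gamma\|v\|_2^2+\frac14\eps^2\|Lv\|_2^2$. Therefore
\begin{equation*}
\frac{d}{d\tau}\left(\|v\|_2^2+\eps^2\langle v,Lv\rangle\right)\leq-C^{-1}\eps^2\|jv\|_2^2.
\end{equation*}
By \eqref{initialspeed}, the quantity in parentheses is initially at most $C\eps^6$. As $\|Dv\|_2^2\leq\langle v,Lv\rangle+2\|v\|_2^2$, we get
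\begin{equation}\label{speedL2}
\|v\|_2\leq C\eps^3,\qquad\|Dv\|_2\leq C\eps^2,\qquad\int_0^\infty\|jv\|_2^2\,d\tau\leq C\eps^4.
\end{equation}
Since $\|v\|_\infty\leq C\|jv\|_2$, the function $h:=\partial_\tau v-\Delta v$ satisfies $|h|\leq C\eps^2(|D^2v|+|Dv|)+C\|jv\|_2$. Bochner's formula on $\Sp$ and integration by parts give
\begin{equation*}
\frac14\frac{d}{d\tau}\|Dv\|_4^4\leq\int_{\Sp}|Dv|^2\left(4|h||D^2v|-|D^2v|^2-|Dv|^2\right)d\mu_0\leq C\|Dv\|_2^2\|jv\|_2^2.
\end{equation*}
Integrating and using \eqref{initialspeed} and \eqref{speedL2}, we obtain $\|Dv\|_4\leq C\eps^2$. Also $\|v\|_4\leq C\eps^2$, by \eqref{speedL2} and the Sobolev inequality. The claims follow by scaling, because $\cH-\hbar=-\kappa v/\chi$, the function $\chi^{-1}$ is bounded in $C^1(\Sp)$, and $g$ is uniformly equivalent to $\eps^{-2}g_0$.
\end{proof}

\section{Foliation and center of mass}\label{seccenter}
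Following Cederbaum-Cortier-Sakovich \cite{cederbaumcortiersakovich}, we view $\mathbb H^3$ as the unit hyperboloid in $\R^{1,3}$, with origin $(1,0,0,0)$. The \textit{hyperbolic barycenter} of a surface $\Sigma$ is the point of $\mathbb H^3$ on the ray through
\begin{equation}\label{barycenter}
\int_\Sigma(\cosh r,\,x\sinh r)\,d\mu.
\end{equation}

\begin{proof}[Proof of Corollary \textup{\ref{maincor}}]
For each large $\hat r$, Proposition \ref{prpflow} with $w_0=0$ shows that $\cF$ has a unique zero $w_{\hat r}$ in $\cU$, and that $|w_{\hat r}|_{2,\alpha}\leq C\eps^2$. Its graph is $\Sigma^\sigma_{\textup{st}}$ when the initial leaf encloses the same volume as $\{r=\hat r\}$. The Neves-Tian leaves foliate the end, so every large $\hat r$ arises from exactly one of them.

Fix $\hat r$, and let $|s|\leq\eps^2$. The limit surface corresponding to $\hat r+s$ is $\Sigma(u)$, where $u:=s+w_{\hat r+s}$ and $\|u\|_{C^2}\leq C\eps^2$. It is STCMC and encloses the same volume as $\{r=\hat r+s\}$, so
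\begin{equation*}
\cF(u)=V(s)=:c,\qquad c=s\left(1+O(\eps^2)\right).
\end{equation*}
The difference $v:=u-w_{\hat r}$ thus solves $L(v-c)=R(w_{\hat r})-R(u)$. Lemma \ref{lemR}(ii) and \eqref{W22} give $\|j(v-c)\|_2\leq C\eps\|jv\|_2$, and by the Sobolev inequality
\begin{equation}\label{lapse}
v=s\left(1+O(\eps)\right)\qquad\text{uniformly on }\Sp.
\end{equation}
The linearization of $\cF$ at $w_{\hat r}$ is the sum of a scalar elliptic operator and an operator of finite rank. It is injective by \eqref{key}, hence invertible. By the inverse function theorem and the injectivity of $\cF$ on $\cU$, the function $u$ depends smoothly on $s$. Then \eqref{lapse} shows that $(\hat r,x)\mapsto(\hat r+w_{\hat r}(x),x)$ is a diffeomorphism onto a neighborhood of infinity.

On $\Sigma^\sigma_{\textup{st}}$ we have $r=\hat r+O(\eps^2)$. Its area form, whether induced by $\overline g$ or by the hyperbolic metric, is a constant multiple of $(1+O(\eps^2))\,d\mu_0$. Since $\fint x=0$, the vector \eqref{barycenter} is a positive multiple of $(1,0,0,0)+O(\eps^2)$, which proves the last claim.
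\end{proof}

\end{document}
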